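\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remarks}[section]
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\one{\mathbf 1}

\begin{document}
\title[A Liouville theorem for Hardy--H\'enon systems]{A short proof of Phan's Liouville theorem\\ for Hardy--H\'enon elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy--H\'enon system; Liouville theorem; Newton potential}
\subjclass[2020]{Primary 35B53; secondary 35J47, 35J61}

\begin{abstract}
We give a short proof that the system $-\Delta u=|x|^av^p$, $-\Delta v=|x|^bu^q$, with $a,b>-2$ and $pq>1$, has no positive solution in $\R^N$ when $(p,q)$ lies below the critical hyperbola and $2(p+1)/(pq-1)>N-3$. This contains both Liouville theorems of Q.~H.~Phan for this system, without his assumptions of boundedness and on $a-b$. We apply a Rellich--Pohozaev inequality with a cut-off function that decreases only on a set of good radii. The resulting error is controlled by the inequalities of H\"older and Young.
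\end{abstract}
\maketitle

\section{Introduction}

This note concerns positive solutions of the Hardy--H\'enon system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u=|x|^av^p,\\
-\Delta v=|x|^bu^q,
\end{cases}
\end{equation}
in $\R^N$, under the standing assumptions
\begin{equation}\label{standing}
N\ge3,\qquad a,b>-2,\qquad p,q>0,\qquad pq>1.
\end{equation}
A solution is a pair of functions in $C^2(\R^N\setminus\{0\})\cap C(\R^N)$ satisfying \eqref{sys} for $x\ne0$. By a theorem of Bidaut-V\'eron and Giacomini \cite{BVG}, positive radial solutions fail to exist exactly when
\begin{equation}\label{sub}
\delta:=\frac{N+a}{p+1}+\frac{N+b}{q+1}-(N-2)>0.
\end{equation}
The Liouville problem is to exclude nonradial solutions in the same range. We write
$$\alpha=\frac{2(p+1)}{pq-1},\qquad \beta=\frac{2(q+1)}{pq-1}.$$

For the Lane--Emden system $a=b=0$, dimension three was settled by Serrin and Zou \cite{SZ} and by Pol\'a\v cik, Quittner and Souplet \cite{PQS}. Souplet \cite{Sou} then treated the range $\max\{\alpha,\beta\}>N-3$, which covers dimension four. For the weighted system, the main theorem of Phan \cite[Theorem~1.1]{Ph} reads as follows.

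\medskip
\noindent{\bf Theorem A.} {\it Assume \eqref{standing}, \eqref{sub} and $p\ge q$. When $N\ge4$, suppose also that $0\le a-b\le(N-2)(p-q)$ and $\alpha>N-3$. Then \eqref{sys} admits no bounded positive solution in $\R^N$.}
\medskip

For $N=3$ and $a,b\ge0$ this was also obtained by Fazly and Ghoussoub \cite{FG}. Li and Zhang \cite{LZ} removed boundedness for $N=3$, and H.~Li \cite{Li} obtained partial results for $N=4,5$. A recent preprint of OpenAI \cite{OA} proves nonexistence under \eqref{sub} alone, in every dimension; see \cite{MW,LLZ} for subsequent work on fractional systems.

Our purpose is to give a proof of Theorem~A that is simpler than those of \cite{Ph} and \cite{OA}. It yields the following stronger statement, with one argument for all dimensions.

\begin{theorem}\label{main}
Assume \eqref{standing}, \eqref{sub} and $\alpha>N-3$. Then \eqref{sys} admits no positive solution in $\R^N$.
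\end{theorem}

The condition $\alpha>N-3$ is automatic for $N=3$, so Theorem~\ref{main} contains Theorem~A. It also contains Phan's second Liouville theorem \cite[Theorem~1.2]{Ph}, which allows unbounded solutions but additionally requires \eqref{sub} with $a=b=0$.

\begin{remark}
(a) The statement of Theorem~\ref{main} is a special case of the result of \cite{OA}; our contribution is the proof. By exchanging the equations it applies whenever $\max\{\alpha,\beta\}>N-3$. It does not reach the remaining exponents covered by \cite{OA}.

\smallskip
(b) We work in the framework of \cite[Sections~2--3]{OA}: Newton potentials, their interaction measure, a Pohozaev identity in kernel form, a splitting into near and far pairs, and a universal energy bound followed by dilation. For the role of energy bounds see also \cite{CHL,Li}. Selecting good radii by a measure argument goes back to \cite{SZ,Sou}, and our interpolation between two kernels is in the spirit of Hedberg \cite{He} and Adams \cite{Ad}. No result of these papers is assumed below.

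\smallskip
(c) The point which, to our knowledge, is new is to use \emph{all} the good radii at once, rather than one good sphere. The terms $|x|^av^{p+1}$ and $|x|^bu^{q+1}$ produced by the cut-off are then controlled by one elementary estimate, inequality \eqref{section} below, which involves only the source $|x|^av^p$. This removes from the proof in \cite{Ph} the comparison between $u$ and $v$, the Sobolev inequalities on spheres, the elliptic $L^k$ estimates and the case analysis for the gradient terms. From the proof in \cite{OA} it removes the central part, \cite[Sections~4--5]{OA}: the decomposition of level sets into intervals, the interval-pair inequality, the angular localization and the estimates of discarded intervals. These are replaced by Steps~1 and~2 of Section~3.
\end{remark}

Section~2 states two preliminary lemmas, and Section~3 proves Theorem~\ref{main}. The lemmas are variants of known facts and are proved in the Appendix.

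\section{Preliminaries}

Let $B_R=\{x\in\R^N:|x|<R\}$, and let $K(z)=c_N|z|^{2-N}$ be the fundamental solution of $-\Delta$. The letters $c,C,C_0,C_1$ denote positive constants that depend only on $N,p,q,a,b$, and \emph{never on the solution}. Given a positive solution $(u,v)$, we set
$$f=|x|^av^p,\qquad g=|x|^bu^q,\qquad F(R)=\int_{B_R}(fv+gu)\,dx.$$
The energy $F$ is finite, positive and nondecreasing on $(0,\infty)$.

\subsection{Newton potentials and basic estimates}

\begin{lemma}\label{pot}
Assume \eqref{standing}. Every positive solution of \eqref{sys} satisfies $u=K*f$, $v=K*g$ and
\begin{equation}\label{mass}
\int_{\R^N}(1+|x|)^{2-N}(f+g)\,dx\le C.
\end{equation}
\end{lemma}

Consequently the measure
$$d\mu=K(x-y)f(x)g(y)\,dx\,dy\qquad\text{on }\R^N\times\R^N$$
has marginals $fv\,dx$ and $gu\,dy$. If $\min\{|x|,|y|\}\le2$ and $|x-y|\ge\eps$, where $0<\eps\le1$, then
$$(1+|x|)(1+|y|)\le3(3+|x-y|)\le12|x-y|/\eps.$$
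Hence \eqref{mass} gives
\begin{equation}\label{far}
\mu\bigl\{(x,y):\ \min\{|x|,|y|\}\le2,\ |x-y|\ge\eps\bigr\}\le C\eps^{2-N}.
\end{equation}

\subsection{A Rellich--Pohozaev inequality}

\begin{lemma}\label{poh}
Assume \eqref{standing} and \eqref{sub}, and let $(u,v)$ be a positive solution of \eqref{sys}. Let $\phi\ge0$ be radial, nonincreasing in $|x|$, Lipschitz and compactly supported. Then
$$\int_{\R^N}\phi\,(fv+gu)\,dx\le C\iint\Bigl(|\phi(x)-\phi(y)|+|x\cdot\nabla\phi(x)|+|y\cdot\nabla\phi(y)|\Bigr)\,d\mu.$$
\end{lemma}

No second derivative of $\phi$ appears, so $\nabla\phi$ may be carried by a merely measurable set of radii.

\section{Proof of Theorem \ref{main}}

Let $(u,v)$ be a positive solution. We show that $F(1)\le C$ and then rescale. Fix $1\le s<t\le2$, and let
$$h=\frac{t-s}{2}\le\frac12,\qquad 0<\eps\le h.$$

\medskip
\noindent{\bf Step 1:} {\it The good radii.} Put
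$$\theta=\frac{p+1}{p(q+1)}=\frac{\alpha}{\alpha+2}\in(0,1).$$
The assumption $\alpha>N-3$ is equivalent to $(N-1)\theta>N-3$. We can therefore fix $\eta=\eta(N,p,q)\in(0,1)$ with $\eta\le(N-1)\theta-(N-3)$. This means that
\begin{equation}\label{kernel}
|z|^{2-N}\le\bigl(|z|^{\eta-1}\bigr)^{1-\theta}\bigl(|z|^{\eta-N}\bigr)^{\theta}\qquad\text{for }0<|z|\le1.
\end{equation}
Note that $|z|^{\eta-1}$ is locally integrable in one dimension, and $|z|^{\eta-N}$ in $N$ dimensions. For $0<r<2$ define
$$m(r)=\int_{|x|=r}f\,d\sigma,\qquad w(r)=\int_0^2|r-\rho|^{\eta-1}m(\rho)\,d\rho.$$
By \eqref{mass} and Fubini's theorem, $\int_0^2(m+w)\,dr\le C_0$. By Chebyshev's inequality, the set
$$G=\{r\in(s,s+h):\ m(r)+w(r)\le2C_0/h\}$$
has measure $|G|\ge h/2$.

\medskip
\noindent{\bf Step 2:} {\it Near pairs with a good radius.} Let
$$S=\bigl\{(x,y):\ |x-y|<\eps,\ \text{and at least one of }|x|,|y|\text{ lies in }G\bigr\}.$$
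We claim that
\begin{equation}\label{near}
\mu(S)\le Ch^{-1}\eps^{\theta\eta}F(t).
\end{equation}

Since $\eps\le h$, we have $S\subset D\times D$, where $D=\{1/2<|x|<t\}$. For every $y\in D$, the section $S_y=\{x:(x,y)\in S\}$ satisfies
\begin{equation}\label{section}
\int_{S_y}|x-y|^{\eta-1}f(x)\,dx\le\frac Ch.
\end{equation}
To see this, use $|x-y|\ge\bigl||x|-|y|\bigr|$. If $|y|\in G$, the integral is at most $w(|y|)\le2C_0/h$. If $|y|\notin G$, then $|x|\in G$ for all $x\in S_y$, and the integral is at most
$$\int_G\bigl||y|-\rho\bigr|^{\eta-1}m(\rho)\,d\rho\le\frac{2C_0}{h}\int_0^2\bigl||y|-\rho\bigr|^{\eta-1}d\rho\le\frac Ch.$$

Let $k(z)=|z|^{\eta-N}\one_{B_\eps}(z)$, so that $\|k\|_{L^1}=C\eps^\eta$. By \eqref{kernel}, H\"older's inequality and \eqref{section},
$$\int_{S_y}K(x-y)f(x)\,dx\le\frac Ch\,\bigl[k*(f\one_D)(y)\bigr]^\theta.$$
Multiply by $g(y)$ and integrate over $D$. As $\theta(q+1)=(p+1)/p$, H\"older's inequality and Young's convolution inequality give
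\begin{align*}
\mu(S)&\le\frac Ch\,\|g\|_{L^{(q+1)/q}(D)}\,\|k*(f\one_D)\|_{L^{(p+1)/p}}^\theta\\
&\le\frac{C\eps^{\theta\eta}}h\Bigl(\int_Dg^{(q+1)/q}\Bigr)^{q/(q+1)}\Bigl(\int_Df^{(p+1)/p}\Bigr)^{1/(q+1)}.
\end{align*}
On $D$ we have $f^{(p+1)/p}=|x|^{a/p}fv\le Cfv$ and $g^{(q+1)/q}=|x|^{b/q}gu\le Cgu$. Both integrals are thus at most $CF(t)$, which proves \eqref{near}.

\medskip
\noindent{\bf Step 3:} {\it A universal energy bound.} We apply Lemma~\ref{poh} with
$$\phi(x)=\frac{|G\cap(|x|,\infty)|}{|G|}.$$
This function equals $1$ on $B_s$, vanishes outside $B_{s+h}$, and satisfies $|\nabla\phi(x)|\le(2/h)\one_G(|x|)$ almost everywhere. Therefore
$$F(s)\le C\iint\Bigl(|\phi(x)-\phi(y)|+\frac{\one_G(|x|)+\one_G(|y|)}{h}\Bigr)\,d\mu.$$
The integrand is at most $3/h$, and it vanishes unless $x$ or $y$ lies in $B_{s+h}$. By \eqref{far}, the region $|x-y|\ge\eps$ contributes at most $Ch^{-1}\eps^{2-N}$. In the region $|x-y|<\eps$, the first term is at most $(2\eps/h)\one_{B_t}(x)$, whose integral is at most $(2\eps/h)F(t)$, and the second term is at most $(2/h)\one_S$. Using \eqref{near} and $\eps\le\eps^{\theta\eta}$, we obtain
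$$F(s)\le C_1h^{-2}\bigl(\eps^{\theta\eta}F(t)+\eps^{2-N}\bigr),$$
where we may assume $C_1\ge1$. Choose $\eps$ so that $\eps^{\theta\eta}=h^2/(2C_1)$; then $\eps\le h$, as required. With $M=2+2(N-2)/(\theta\eta)$, we get
$$F(s)\le\tfrac12F(t)+C(t-s)^{-M}\qquad\text{for all }1\le s<t\le2.$$
Following the standard device of \cite{GG}, iterate this along the radii $r_j=2-\lambda^j$, $j\ge0$, where $\lambda=(3/4)^{1/M}$. The result is
$$F(1)\le2^{-j}F(2)+C\sum_{i=0}^{j-1}(2/3)^i.$$
Since $F(2)<\infty$, letting $j\to\infty$ gives
\begin{equation}\label{univ}
F(1)\le C\qquad\text{for every positive solution.}
\end{equation}

\medskip
\noindent{\bf Step 4:} {\it Dilation.} The exponents
$$\tilde\alpha=\alpha+\frac{a+bp}{pq-1},\qquad\tilde\beta=\beta+\frac{b+aq}{pq-1}$$
satisfy $p\tilde\beta=\tilde\alpha+2+a$ and $q\tilde\alpha=\tilde\beta+2+b$. Hence $\bigl(R^{\tilde\alpha}u(Rx),R^{\tilde\beta}v(Rx)\bigr)$ is a positive solution of \eqref{sys} for every $R>0$. Its energy in $B_1$ is $R^\kappa F(R)$, where
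$$\kappa=\tilde\alpha+\tilde\beta+2-N=\frac{(p+1)(q+1)}{pq-1}\,\delta>0.$$
Applying \eqref{univ} to this solution, we find $0<F(1)\le F(R)\le CR^{-\kappa}$ for all $R\ge1$. This is impossible for large $R$. \qed

\section{Appendix}

We use the Riesz decomposition theorem \cite[Section~4.4]{AG} in the following form. \emph{Let $N\ge3$. If $0\le U\in C(\R^N)$ and $-\Delta U=\psi$ in distributions, with $0\le\psi\in L^1_{\rm loc}(\R^N)$, then $U=\ell+K*\psi$ everywhere, for some constant $\ell\ge0$.}

\begin{proof}[Proof of Lemma \ref{pot}]
The functions $f,g$ are locally integrable, and \eqref{sys} holds in distributions on all of $\R^N$. Indeed, $u$ and $v$ are bounded near $0$, so cutting off a test function at distance $\rho$ from the origin produces an error $O(\rho^{N-2})$. Thus $u=\ell_1+K*f$ and $v=\ell_2+K*g$ with $\ell_1,\ell_2\ge0$. If $\ell_1>0$, then
$$v(0)\ge c_N\ell_1^q\int_{\R^N}|y|^{2-N+b}\,dy=\infty.$$
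So $\ell_1=0$, and likewise $\ell_2=0$.

Let $M_f=\int(1+|y|)^{2-N}f\,dy$, and define $M_g$ in the same way. These numbers are positive, and they are finite because $c_NM_f\le u(0)$ and $c_NM_g\le v(0)$. For $x\in B_1$ we have $|x-y|\le1+|y|$, so $u\ge c_NM_f$ and $v\ge c_NM_g$ on $B_1$. Integrating $f$ and $g$ over $B_1$ gives
$$M_f\ge cM_g^p,\qquad M_g\ge cM_f^q.$$
Hence $M_f\ge cM_f^{pq}$ and $M_g\ge cM_g^{pq}$. Since $pq>1$, this proves \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{poh}]
Set $X(x)=\phi(x)x$, $a_1=\frac{N+a}{p+1}$ and $a_2=\frac{N+b}{q+1}$. We compute
$$I=-\int_{\R^N}\bigl(f\,X\cdot\nabla v+g\,X\cdot\nabla u\bigr)\,dx$$
in two ways.

First, insert $\nabla v=\nabla K*g$ and $\nabla u=\nabla K*f$. The resulting double integrals converge absolutely. Indeed, $|X|f$ has compact support and is $O(|x|^{1+a})$ with $1+a>-1$, so it belongs to $L^\tau$ for some $\tau>N$. By H\"older's inequality,
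$$\int|X(x)|f(x)\,|x-y|^{1-N}\,dx=O\bigl((1+|y|)^{1-N}\bigr),$$
and this is integrable against $g(y)\,dy$ by \eqref{mass}. The other term is symmetric. As $\nabla K(z)=-(N-2)K(z)z/|z|^2$, Fubini's theorem gives
$$I=(N-2)\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,d\mu.$$
The numerator equals
$$\tfrac12\bigl(\phi(x)+\phi(y)\bigr)|x-y|^2+\tfrac12\bigl(\phi(x)-\phi(y)\bigr)\bigl(|x|^2-|y|^2\bigr),$$
and the last product is nonpositive because $\phi$ is radially nonincreasing. Therefore
\begin{equation}\label{I1}
I\le\frac{N-2}2\iint\bigl(\phi(x)+\phi(y)\bigr)\,d\mu.
\end{equation}

Second, write $f\nabla v=|x|^a\nabla(v^{p+1})/(p+1)$ and $g\nabla u=|x|^b\nabla(u^{q+1})/(q+1)$, and integrate by parts on $\{|x|>\rho\}$. The boundary terms are $O(\rho^{N+a}+\rho^{N+b})$ and vanish as $\rho\to0$. Since the marginals of $\mu$ are $fv$ and $gu$, we obtain
\begin{equation}\label{I2}
I=\iint\Bigl(a_1\phi(x)+a_2\phi(y)+\frac{x\cdot\nabla\phi(x)}{p+1}+\frac{y\cdot\nabla\phi(y)}{q+1}\Bigr)\,d\mu,
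\end{equation}
each term being integrable. Because $a_1+a_2=N-2+\delta$, comparing \eqref{I1} with \eqref{I2} yields
\begin{multline*}
\frac\delta2\iint\bigl(\phi(x)+\phi(y)\bigr)\,d\mu\\
\le\iint\Bigl(\frac{a_2-a_1}2\bigl(\phi(x)-\phi(y)\bigr)-\frac{x\cdot\nabla\phi(x)}{p+1}-\frac{y\cdot\nabla\phi(y)}{q+1}\Bigr)\,d\mu.
\end{multline*}
The left-hand side equals $\frac\delta2\int\phi\,(fv+gu)\,dx$, and $\delta>0$. The lemma follows.
\end{proof}

\end{document}
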